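# On the Parameterized Complexity of Deletion to Strong Components of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed Feedback Vertex Set (DFVS) asks for at most $k$ vertices whose deletion makes every strong component of a digraph trivial. Neogi, Ramanujan, Saurabh and Sharma studied the version in which the strong components must avoid a finite family of subgraphs. They asked which infinite families lead to a fixed-parameter tractable problem.

We prove a meta-theorem for this question. Let $\mathcal C$ be a hereditary class of digraphs, definable in counting monadic second-order logic, whose strongly connected members have bounded treewidth. Then deleting $k$ vertices from an arbitrary digraph so that every strong component lies in $\mathcal C$ is fixed-parameter tractable. In particular, we can make every strong component have treewidth at most $\eta$, or exclude any fixed planar graph as a minor. Among minor-closed restrictions on the components, bounded treewidth is the exact limit of such a theorem, unless P = NP.

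## 1 Introduction

An instance of DFVS consists of a digraph $D$ and an integer $k$, and the task is to destroy all directed cycles by deleting at most $k$ vertices. Chen, Liu, Lu, O'Sullivan and Razgon [3] proved that DFVS is fixed-parameter tractable (FPT) in $k$. Much later work asks how much structure the strong components may keep before tractability is lost.

FPT algorithms are known when the components must have no cycle of length three or more [2], bounded size or out-degree one [9], or no cycle longer than a given bound [10]. Neogi, Ramanujan, Saurabh and Sharma [17] handled finite families of forbidden subgraphs that are all rooted or that include a directed path. They asked what happens for infinite families. Some are intractable: requiring bipartite components gives Directed Odd Cycle Transversal, which is W[1]-hard [15].

For undirected graphs, deletion to a class of bounded treewidth is well understood, the main example being Planar $\mathcal F$-Deletion [7]. There a yes-instance has bounded treewidth itself, so Courcelle's theorem applies. This argument fails in digraphs, because the arcs between strong components are unrestricted. Two recent papers [1, 8] obtain logical meta-theorems for arc cuts in Eulerian or nearly balanced digraphs, where a small directed cut is also a small undirected cut. We prove a meta-theorem for general digraphs, concerning the following problem.

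> **$\mathcal C$-SCC Deletion**
> *Input:* A digraph $D$ and an integer $k$.
> *Parameter:* $k$.
> *Problem:* Is there a set $X$ of at most $k$ vertices such that every strong component of $D-X$ induces a member of $\mathcal C$?

A class is *hereditary* if it is closed under induced subdigraphs. The treewidth of a digraph is that of its underlying undirected graph. CMSO denotes counting monadic second-order logic.

**Theorem 1.** *Let $\varphi$ be a CMSO sentence defining a hereditary class $\mathcal C$ whose strongly connected members have treewidth at most $\eta$. Then $\mathcal C$-SCC Deletion can be solved deterministically in time $f(k,\eta,|\varphi|)\cdot n^{O(1)}$, where $f$ is computable and the exponent is an absolute constant.*

Theorem 1 thus applies to every family of forbidden subgraphs, finite or infinite, whose absence is CMSO-definable and bounds the treewidth of strongly connected digraphs. It has the following special cases.

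**Theorem 2.** *Deleting at most $k$ vertices so that every strong component has treewidth at most $\eta$ is FPT in $k+\eta$. If $\mathcal F$ is a finite family of graphs containing a planar graph, then deleting at most $k$ vertices so that the underlying graph of every strong component is $\mathcal F$-minor-free is FPT in $k$.*

The treewidth assumption cannot be replaced by a weaker minor-closed one.

**Theorem 3.** *Let $\mathcal G$ be a minor-closed class of graphs, and assume P $\ne$ NP. Then $\mathcal C$-SCC Deletion is FPT for all hereditary CMSO-definable classes $\mathcal C$ with underlying graphs in $\mathcal G$ if and only if $\mathcal G$ has bounded treewidth.*

We now describe the main ideas.

**Why pushing is not enough.** The algorithms of [3, 17] push a separator away from a terminal and branch on boundedly many outcomes. This breaks down already for treewidth two. Take an arc $wv$ and two paths $vp_1\dots p_n$ and $vp'_1\dots p'_n$ that lead to another terminal. Add vertices $g_i$ with arcs from $p_i$ and $p'_{n+1-i}$, and add an arc to $w$ from every $p_i$, $p'_i$ and $g_i$. If we cut after $p_a$ and $p'_b$, the strong component of $w$ has treewidth at most two exactly when $a+b\le n$. So there are about $n$ incomparable maximal cuts of size two. A similar trade-off underlies the hardness proof in [15].

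**Lists and boxes.** We instead search through all such trade-offs. Flow-augmentation [13] puts the relevant deleted elements on ordered lists. We divide each list into intervals, and call a choice of one interval per list a *box*. In a typical box, a small undirected separator splits the chosen intervals into two groups, and we solve the two sides independently.

The main technical result is that, apart from exceptions that are cheap to handle, only linearly many boxes fail to split. This makes the exponent of $n$ independent of $k$. The difficulty is that different boxes describe different strong components, and the union of these components can have large treewidth.

**Further Remarks.** The initial compression step is standard [3, 17]. Hatzel et al. [12] were the first to combine flow-augmentation with grid-minor bounds for matrices. Our recursion is a top-down relative of the Guillemot–Marx algorithm for permutation patterns [11]. The counting in Lemma 5 adapts an idea of Włodarczyk [19].

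Theorem 1 is incomparable with the results on long cycles [10] and rooted families [17], whose target classes can have unbounded treewidth. We make no attempt to optimize $f$.

## 2 Preliminaries

Paths and walks are directed unless called undirected. Connected sets, components and separators refer to the underlying graph. An arc *leaves* a set if only its tail is in the set, and *enters* it if only its head is. To *guess* means to try all possibilities.

A quantity is *bounded* if it is at most a computable function of the parameters. It is *polylogarithmic* if it is at most $(2+\log n)^c$ for a bounded $c$. Such a quantity is at most $n$ times a bounded one.

CMSO formulas may quantify over vertices, arcs and sets of these, count modulo constants, and refer to colours of vertices and arcs. We use the following known results.

**Proposition 1** (see [4]). *Given a tree decomposition of bounded width, one can evaluate a CMSO formula, and find satisfying values for its free variables, in FPT time.*

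*For fixed colours, moduli and quantifier rank, digraphs fall into boundedly many CMSO-definable types, which determine the truth of all sentences of that rank. Suppose each vertex of a bounded set $\partial$ has a private colour. If two arc-disjoint digraphs contain the same vertices of $\partial$ and share no other vertex, then the type of their union is computable from their types.*

**Proposition 2** (important cuts; see [5, Chapter 8]). *Let some arcs of a digraph be deletable, let $A$ be a vertex set, and let $v\notin A$. In FPT time one can list at most $4^k$ sets disjoint from $A$ with the following property. Suppose $Y\ni v$ is disjoint from $A$, every vertex of $Y$ reaches $v$ inside $Y$, and at most $k$ arcs enter $Y$, all deletable. Then some listed $Y^*\supseteq Y$ is entered by no more arcs than $Y$, all deletable.*

*Likewise, two vertices of an undirected graph have at most $4^k$ important separators of size at most $k$, and these can be listed in FPT time.*

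**Proposition 3** (flow-augmentation [13]). *Given a digraph, vertices $s,t$ and an integer $k$, one can compute in FPT time polylogarithmically many ordered lists of arcs with the following property. Suppose $s\in A$ and $t\notin A$, every vertex of $A$ is reachable from $s$ inside $A$, and at most $k$ arcs leave $A$. Let $e$ be an arc leaving $A$ whose head reaches $t$ outside $A$. Then some list contains $e$, and all arcs before $e$ in that list have both ends in $A$.*

This follows from the deterministic theorem for star cuts in [13, Section 3]. The arcs leaving $A$ form a star cut with $e$ in its core. That theorem returns $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ pairs, each consisting of added arcs and a maximum flow. For one pair, no added arc leaves $A$, and some flow path meets the cut exactly in $e$. Our lists are the original arcs along the flow paths, ignoring flows with more than $k$ paths.

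**Proposition 4** (Marcus and Tardos [16]). *For every $z$ there is a computable $c$ with the following property. If an $n\times n$ zero-one matrix has more than $cn$ ones, then its rows and its columns can each be divided into $z$ intervals so that all $z^2$ zones contain a one.*

**Proposition 5** (Fishburn and Graham [6]). *For every $z$ there is a computable $z'$ such that every $z'\times z'$ array of distinct numbers has a lexicographic $z\times z$ subarray. That is, after possibly transposing the subarray and reversing its rows or columns, its entries are ordered first by row and then by column.*

Given a tree decomposition, two connected sets *touch* if some bag meets both.

**Lemma 1.** *Fix a tree decomposition of width at most $\tau$. Two connected sets joined by more than $\tau+1$ disjoint undirected paths touch. If a family of $N$ connected sets covers each vertex at most $\pi$ times, then at most $(\tau+1)\pi N$ pairs of its members touch.*

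*Proof.* The bags meeting a connected set form a subtree. If two such subtrees are disjoint, a bag separates the two sets. The intersection graph of the subtrees is chordal and has clique number at most $(\tau+1)\pi$. ∎

## 3 The FPT algorithm for $\mathcal C$-SCC Deletion

### 3.1 Reduction to a Layered Cut Problem

An instance of **Layered Cut** consists of:

- a digraph $H$ with a set of pairwise vertex-disjoint *deletable* arcs;
- functions $\mathrm{lo}\le\mathrm{hi}$ from $V(H)$ to $[2q+1]$;
- CMSO sentences $\varphi_1,\dots,\varphi_q$ defining hereditary properties;
- a budget $k$.

The integers $t\in\{2,\dots,2q+1\}$ are the *thresholds*. Put
$$S_t=\{v:\mathrm{lo}(v)\ge t\},\qquad T_t=\{v:\mathrm{hi}(v)<t\}.$$
Let $K_i(X)$ be the set of vertices on $S_{2i}$–$T_{2i+1}$ walks in $H-X$. A *solution* is a set $X$ of at most $k$ deletable arcs such that $H-X$ has no $S_t$–$T_t$ path for any $t$, and $H[K_i(X)]\models\varphi_i$ for all $i$. Raising $\mathrm{lo}$ or lowering $\mathrm{hi}$ creates no new solutions.

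A *labeling* is an integer function $\lambda$ on $V(H)$ with $\mathrm{lo}\le\lambda\le\mathrm{hi}$. An arc $vw$ *violates* $t$ if $\lambda(v)\ge t>\lambda(w)$. Let $X_\lambda$ be the set of arcs that violate some threshold.

Given $\eta$, we call $\lambda$ a *witness* if $X_\lambda$ consists of at most $k$ deletable arcs and every $H[\lambda^{-1}(2i)]$ has treewidth at most $\eta$ and satisfies $\varphi_i$. In this case $X_\lambda$ is a solution, since $K_i(X_\lambda)\subseteq\lambda^{-1}(2i)$.

**Lemma 2.** *For every solution $X$ there is a labeling $\lambda$ with $X_\lambda\subseteq X$ and $\lambda^{-1}(2i)=K_i(X)$ for all $i$.*

*Proof.* In $H-X$, let $\mu(v)$ be the maximum of $\mathrm{lo}$ over vertices that reach $v$, and let $\mu'(v)$ be the minimum of $\mathrm{hi}$ over vertices reachable from $v$. Then $\mathrm{lo}\le\mu\le\mu'\le\mathrm{hi}$, and neither $\mu$ nor $\mu'$ decreases along an arc of $H-X$. Put $\lambda(v)=\mu(v)$ if $\mu(v)=\mu'(v)$. Otherwise let $\lambda(v)$ be the least odd integer that is at least $\mu(v)$. This labeling has the required properties. ∎

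For a witness $\lambda$, let $A_t$ be the set of vertices reachable from $S_t$ inside $\{\lambda\ge t\}$. Let $Z_t$ be the set of vertices that reach $T_t$ inside $\{\lambda<t\}$. As $t$ increases, $A_t$ shrinks and $Z_t$ grows.

**Definition 1.** A witness is *nice* if every arc violating an even threshold $t$ has its tail in $A_t$, and every arc violating an odd threshold $t$ has its head in $Z_t$. An arc is *essential at $t$* if its tail is in $A_t$ and its head is in $Z_t$. It is *long* if it violates both $2i+1$ and $2i+2$ for some $i$.

**Lemma 3.**
1. *Every witness can be changed into a nice witness in which each arc violates only thresholds that it violated before.*
2. *For a nice witness, every $S_t$–$T_t$ walk has an arc essential at $t$, and every long arc is essential at some threshold.*

*Proof.* Suppose $e$ violates an even $t$ and its tail is not in $A_t$. Give label $t-1$ to every vertex that reaches this tail inside $\{\lambda\ge t\}$. None of these vertices is in $S_t$, so we still have a labeling. No new violation appears, the sets with even labels only shrink, and $e$ no longer violates $t$. Odd thresholds are symmetric. Repeating this step proves (1).

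For (2), take the last arc of the walk that violates $t$ if $t$ is even, and the first if $t$ is odd. This arc is essential at $t$. A long arc has its tail in $A_{2i+2}\subseteq A_{2i+1}$ and its head in $Z_{2i+1}$. ∎

The recursion records what it knows about a witness in a *guide*. A guide consists of sets $N_1,\dots,N_r$ of deletable arcs with $r\le k$, a set of *flagged* indices, and an integer $\nu\le2qk$. A nice witness *fits* the guide if its violating arcs can be numbered $e_1,\dots,e_r$ so that:

- $e_j\in N_j$, and $e_j$ is long exactly when $j$ is flagged;
- there are at most $\nu$ pairs $(e_j,t)$ such that $e_j$ violates $t$ but is not essential at $t$.

A *subguide* for a subdigraph is obtained by dropping some indices, unflagging some others, restricting each $N_j$ to the subdigraph, and resetting $\nu$ to its maximum. Suppose a fitting witness restricts to a witness of an instance on a subdigraph. By Lemma 3(1), that instance has a nice witness fitting one of the boundedly many subguides.

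The rest of this section proves the following lemma.

**Lemma 4.** *There is an FPT algorithm, with parameters $k,q,\eta$ and the lengths of the $\varphi_i$, that takes an instance of Layered Cut and a guide, and returns either a solution or nothing. It returns a solution whenever a nice witness fits the guide.*

*Proof of Theorem 1 from Lemma 4.* Since $\mathcal C$ is hereditary, iterative compression lets us assume that we know a deletion set $W$ of size at most $k+1$. Suppose $X$ is a deletion set of size at most $k$. Guess $X\cap W$, delete it, and reduce $k$ accordingly. If $W$ becomes empty, we are done. Otherwise, guess the partition $W_1,\dots,W_q$ of $W$ by the strong components of $D-X$, listed in topological order.

Construct $H$ by replacing each vertex $v$ with an arc $v^-v^+$, and each arc $vw$ with $v^+w^-$. The deletable arcs are the arcs $v^-v^+$ with $v\notin W$. For $v\in W_i$, set $\mathrm{lo}=\mathrm{hi}=2i$ on $v^-$ and $v^+$. All other vertices may take any label. Colour the arcs $v^-v^+$. Each $\varphi_i$ says that the vertices $v$ with both copies present induce a member of $\mathcal C$. This property is hereditary and CMSO-definable.

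A solution of this instance gives a deletion set of $D$. Indeed, a remaining strong component that misses $W$ lies in a strong component of $D-W$. One that meets $W_i$ has all its copies in $K_i$.

Conversely, follow the topological order of $D-X$. Give label $2i$ to the component containing $W_i$, and give the intervening odd labels to the other components. For $v\in X$, label $v^-$ with $2q+1$ and $v^+$ with $1$. This is a witness for the treewidth bound $2\eta+1$. By Lemma 3, some nice witness fits a guide in which $\nu=2qk$ and every $N_j$ contains all deletable arcs. We try all such guides. ∎

### 3.2 Finding a Vertex Outside a Component

If a supposed component has large treewidth, some of its vertices do not really belong to it. The next lemma finds one of them among boundedly many candidates.

**Lemma 5.** *Given $\kappa$, $\eta$, a graph $G$ and two spanning forests $F_1,F_2$ of $G$, one can return in FPT time either a tree decomposition of $G$ of bounded width, or a bounded vertex set with the following property. The set meets every $U=U_1\cup U_2$ such that $G-U$ has treewidth at most $\eta$ and $F_1[U_1],F_2[U_2]$ have at most $\kappa$ components in total.*

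*Proof.* Put $w=2\eta+2$ and $\sigma=\eta+1+\kappa w$. The standard treewidth approximation [5, Section 7.6] returns a decomposition of width $O(\sigma)$, or a set $\Omega$ of $O(\sigma)$ vertices such that deleting any $\sigma$ vertices leaves a component containing more than half of $\Omega$. Assume the latter. Below, $O(\cdot)$ hides bounded factors.

A *pocket* is a maximal connected set $C$ with $C\cap\Omega=\emptyset$ and $|N(C)|\le w$. Add a new vertex adjacent to $\Omega$. For $v\in C$, the set $N(C)$ is an important separator between $v$ and this vertex. So every vertex lies in at most $4^w$ pockets, and we can list all pockets.

Call a vertex *free* if it lies in no pocket. The *objects* are the distinct sets $N(C)$, the free vertices, and the edges between free vertices. Fix $U$ as in the statement, and let $n_U$ be the number of objects meeting $U$.

First, $n_U\ge1$. Otherwise every component of $G[U]$ lies in a pocket, so $\kappa$ pockets cover $U$. Take their neighbourhoods, together with a balanced separator for $\Omega$ in $G-U$ of size at most $\eta+1$. These at most $\sigma$ vertices contradict the choice of $\Omega$.

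Next we show that there are only $O(n_U)$ objects in total. Call a pocket $C$ *dirty* if $C\cup N(C)$ meets $U$. A dirty pocket whose neighbourhood misses $U$ contains a component of $G[U]$, so there are $O(1)$ of these. Let $Y$ be the union of $\Omega$, the objects meeting $U$, and the neighbourhoods of dirty pockets. Then $|Y|=O(n_U)$.

Obtain $G'$ from $G$ by deleting $U$ and all dirty pockets. If $v\in V(G')$ has a neighbour $v'$ outside $G'$, then $v\in Y$. This is clear if $v'$ is in a dirty pocket. Otherwise $v'$ is a free vertex of $U$. Then $v$ is also free, as a pocket containing it would be dirty, so $vv'$ is an object meeting $U$.

Root a tree decomposition of $G'$ of width at most $\eta$. Mark a bag for each vertex of $Y\cap V(G')$, and close the marked nodes under lowest common ancestors. The union $Y'$ of the marked bags has size $O(n_U)$. For each component $Q$ of $G'-Y'$, the set $N_G(Q)$ is contained in a marked bag together with its nearest marked ancestor, if there is one. Hence $Q$ lies in a pocket, and there are $O(n_U)$ distinct sets $N_G(Q)$.

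It follows that all free vertices outside $U$ lie in $Y'$, so they span $O(n_U)$ edges. Only $O(n_U)$ pockets meet $Y\cup Y'$. A pocket that is not dirty and misses $Y\cup Y'$ meets no dirty pocket, by connectivity and maximality. It is therefore one of the components $Q$. This accounts for all objects.

Now weigh each vertex by the number of objects containing it. Some component of $F_1[U_1]$ or $F_2[U_2]$ carries at least a $\delta$ fraction of the total weight, where $1/\delta$ is bounded. Root each forest. Repeatedly select a lowest vertex whose remaining subtree carries at least a $\delta$ fraction, and remove that subtree. At most $2/\delta$ vertices are selected, and they meet every subtree of $F_1$ or $F_2$ of this weight. ∎

### 3.3 Solving Instances without Long Arcs

Without long arcs, the components do not compete for deletions, and pushing suffices.

**Lemma 6.** *If some witness has no long arc, then a solution can be found in FPT time.*

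*Proof.* The sets of arcs violating $2i$ or $2i+1$ are disjoint for different $i$. Guess their sizes $k_i$, and fix $i$. Call $X$ *good* if $H-X$ has no $S_t$–$T_t$ path for $t\in\{2i,2i+1\}$, and $H[K_i(X)]$ satisfies $\varphi_i$ and has treewidth at most $\eta$. The witness gives a good set of $k_i$ deletable arcs. It suffices to find one for each $i$ and take their union.

We grow a set $X_0$, initially empty, that is contained in some good set $X$ of at most $k_i$ deletable arcs. Suppose we know a vertex $v$ that is reachable from $S_{2i}$ in $H-X_0$ but not in $H-X$. Let $Y$ be the set of vertices that reach $v$ in $H-X$. Apply Proposition 2 to $H-X_0$ with $A=S_{2i}$, and guess $Y^*\supseteq Y$.

In $X\setminus X_0$, replace the arcs entering $Y$ by those entering $Y^*$. A walk from $S_{2i}$ that avoids the new set never enters $Y^*$, so it also avoids the old set. The new set is therefore good and no larger. Add the arcs entering $Y^*$ to $X_0$; at least one of them is new. The case where $v$ reaches $T_{2i+1}$ in $H-X_0$ but not in $H-X$ is symmetric.

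If $H-X_0$ has an $S_t$–$T_t$ path with $t\in\{2i,2i+1\}$, one of its ends is such a vertex $v$. Otherwise, span $K_i(X_0)$ by an out-forest rooted in $S_{2i}$ and an in-forest rooted in $T_{2i+1}$, both avoiding $X_0$. The vertices unreachable from $S_{2i}$ in $H-X$ form at most $k$ subtrees of the first forest. Those that cannot reach $T_{2i+1}$ form at most $k$ subtrees of the second.

Apply Lemma 5 to $H[K_i(X_0)]$. We either obtain boundedly many candidates for $v$, or a tree decomposition of bounded width. In the latter case Proposition 1 finds the remaining arcs. The branching has bounded degree and depth. ∎

### 3.4 Lists and Boxes

Fix an instance, a guide and a fitting nice witness $\lambda$. A *list system* consists of a set $J_t\subseteq[r]$ for each threshold $t$ and, for each $j$ in $J=\bigcup_tJ_t$, a list $e_j(1),e_j(2),\dots$ of distinct arcs of $N_j$. It is *correct* if:

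- $j\in J_t$ exactly when $e_j$ is essential at $t$;
- for each $j\in J$, we have $e_j=e_j(x_j)$ for some position $x_j$;
- for $j\in J_t$, the arcs before position $x_j$ have both ends in $A_t$, and those after it have both ends in $Z_t$.

**Lemma 7.** *In FPT time we can compute polylogarithmically many list systems, one of which is correct.*

*Proof.* Guess the sets $J_t$. For $j\in J$, let $t_1$ and $t_2$ be the least and greatest $t$ with $j\in J_t$. All arcs leaving $A_{t_2}$ are violating. Attach a source to $S_{t_2}$ and a sink to $T_{t_2}$. By Proposition 3, we can guess a list $L$ containing $e_j$ whose earlier arcs lie inside $A_{t_2}$. Symmetrically, guess a list $L'$ containing $e_j$ whose later arcs lie inside $Z_{t_1}$.

Consider the arcs of $N_j$ that occur in both lists. Discard each such arc $e$ for which another one precedes $e$ in $L$ and follows $e$ in $L'$. The arc $e_j$ survives because $A_{t_2}\cap Z_{t_1}=\emptyset$. The two orders agree on the survivors, so these form the required list. ∎

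Fix a list system. An arc is *$t$-listed* if it is on the list of some $j\in J_t$. For a vector $y=(y_j)_{j\in J}$ of positions, define two sets for each $i\in[q]$.

- $R_i(y)$ consists of the vertices reachable, without using $2i$-listed arcs, from $S_{2i}$ or from the head of some $e_j(c)$ with $j\in J_{2i}$ and $c<y_j$.
- $B_i(y)$ consists of the vertices that reach, without using $(2i+1)$-listed arcs, $T_{2i+1}$ or the tail of some $e_j(c)$ with $j\in J_{2i+1}$ and $c>y_j$.

As $y$ increases, $R_i(y)$ grows and $B_i(y)$ shrinks. A *box* $\beta=[l,u]$ is the set of vectors $y$ with $l\le y\le u$. Its *boundary arcs* are the arcs $e_j(l_j)$ and $e_j(u_j)$. Put
$$U_i^-(\beta)=R_i(l)\cap B_i(u),\qquad U_i^+(\beta)=R_i(u)\cap B_i(l).$$

**Definition 2.** A box is *tight* if the following hold for all $i$.

- **(T1)** Let $y\in\{l,u\}$. For $j\in J_{2i}$, the set $R_i(y)$ contains no head of an arc $e_j(c)$ with $c\ge y_j$, and no tail of one with $c>y_j$. For $j\in J_{2i+1}$, the set $B_i(y)$ contains no tail of an arc $e_j(c)$ with $c\le y_j$, and no head of one with $c<y_j$.
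- **(T2)** Every vertex of $R_i(u)$ is reachable from $S_{2i}$ inside $R_i(u)$. Every vertex of $B_i(l)$ reaches $T_{2i+1}$ inside $B_i(l)$.
- **(T3)** For $j\in J_{2i}$, the head of $e_j(u_j)$ is in $B_i(l)$.
- **(T4)** $R_{i'}(l)\cap B_i(u)=\emptyset$ for all $i'>i$.

By (T1), for $y\in\{l,u\}$, only arcs $e_j(y_j)$ with $j\in J_{2i}$ can leave $R_i(y)$. Only arcs $e_j(y_j)$ with $j\in J_{2i+1}$ can enter $B_i(y)$. There are at most $k$ of each kind.

**Lemma 8.** *For a correct list system, $[x,x]$ is tight, $A_{2i}\subseteq R_i(x)$ and $Z_{2i+1}\subseteq B_i(x)$.*

*Proof.* Let $C_t$ be the set of arcs essential at $t$. By Lemma 3(2), a path from $S_{2i}$ in $H-C_{2i}$ misses $Z_{2i}$. It therefore uses no $e_j(c)$ with $j\in J_{2i}$ and $c\ge x_j$, and so it ends in $R_i(x)$. The heads of the earlier listed arcs lie in $A_{2i}$. Hence $R_i(x)$ is exactly the set reachable from $S_{2i}$ in $H-C_{2i}$. Symmetrically, $B_i(x)$ is the set of vertices that reach $T_{2i+1}$ in $H-C_{2i+1}$. This gives the two inclusions, (T1) and (T2). Since $Z_{2i}\subseteq Z_{2i+1}$, it also gives (T3).

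For (T4), let $t=2i+1<t'=2i'$. Suppose a path $P$ from $S_{t'}$ avoids $C_{t'}$ and ends in $B_i(x)$. If an arc of $P$ violates $t$, its head lies in $Z_t$ by niceness. We then get an $S_{t'}$–$T_{t'}$ walk avoiding $C_{t'}$. Otherwise $P$ avoids $C_t$ and extends to an $S_t$–$T_t$ walk avoiding $C_t$. Both cases contradict Lemma 3(2). ∎

**Lemma 9.** *Given a box, we can in polynomial time either find a tight sub-box containing all its vectors $y$ for which $[y,y]$ is tight, or conclude that it has no such vector.*

*Proof.* Call such vectors *consistent*. Whenever a condition fails, we either remove an end position that no consistent vector uses, or stop. We treat the conditions on $R_i$; those on $B_i$ are symmetric.

- If $R_i(l)$ violates (T1) for the index $j$, every consistent $y$ has $y_j>l_j$.
- If $R_i(u)$ violates (T1) at a vertex $v$, then $v\notin R_i(y)$ for every consistent $y$. If $v$ is reached from $S_{2i}$ without $2i$-listed arcs, we stop. Otherwise it is reached in this way from the head of some $e_j(c)$ with $c<u_j$, so $y_j\le c$.
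- If (T2) fails, the head of some $e_j(c)$ with $c<u_j$ is not reachable from $S_{2i}$ inside $R_i(u)$. Again $y_j\le c$.
- If (T3) fails for $j$, then $y_j\ne u_j$.
- If (T4) fails, there is no consistent vector. ∎

We refer to this procedure as *tightening*.

### 3.5 Making Progress on a Tight Box

Let $\beta=[l,u]$ be tight. Span $R_i(l)$ by an out-forest that uses no $2i$-listed arc and is rooted at the starting vertices in the definition of $R_i(l)$. Span $B_i(u)$ by the analogous in-forest. Restrict both forests to $U_i^-$, and apply Lemma 5 to $H[U_i^-]$ with $\kappa=4k$. Call $\beta$ *thin* if this returns a tree decomposition for every $i$. Let $\tau$ be the resulting bound on the width.

**Lemma 10.** *Suppose the list system is correct and $\beta\ni x$ is tight but not thin. Then we can list boundedly many vertices, one of which, $v$, has the following property. After setting $\mathrm{lo}(v)=\mathrm{hi}(v)=\lambda(v)$, the witness $\lambda$ is still nice and fits the guide with $\nu$ reduced by one.*

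*Proof.* Take $i$ for which Lemma 5 returned a vertex set. All roots of the unrestricted out-forest have label at least $2i$. Consider a maximal subtree of the restricted out-forest with labels below $2i$. The forest arc into its top vertex is violating or enters $B_i(u)$. So there are at most $2k$ such subtrees. Symmetrically, the labels above $2i$ form at most $2k$ subtrees of the in-forest. The remaining vertices induce a graph of treewidth at most $\eta$. Thus the returned set contains some $v$ with $\lambda(v)\ne2i$.

By symmetry assume $\lambda(v)<2i$. On the unrestricted out-forest path to $v$, take the last arc violating $2i$. It is not $2i$-listed, so it is not essential at $2i$. Its tail is in $A_{2i}$ by niceness. Once $v$ joins $T_{2i}$, its head is in $Z_{2i}$, so it becomes essential. All sets $A_t$ and $Z_t$ only grow. ∎

Let $G_\beta$ be the union of the digraphs $H[U_i^+]$. The *ports* of an index $j$ in *block* $i$ are the following vertices, provided they lie in $U_i^+$:

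- if $j\in J_{2i}$, the heads of the arcs $e_j(c)$ with $l_j\le c<u_j$;
- if $j\in J_{2i+1}$, the tails of the arcs $e_j(c)$ with $l_j<c\le u_j$.

Call $\beta$ *separable* if $J$ has a partition into nonempty parts $J^1,J^2$ such that at most $h$ vertices meet all undirected paths of $G_\beta$ between ports of $J^1$ and ports of $J^2$. The bounded number $h$ is fixed in Section 3.6. Separability can be tested with at most $2^k$ flow computations.

**Lemma 11.** *From a tight separable box we can construct boundedly many triples $(X_0,\mathcal I_1,\mathcal I_2)$, where $\mathcal I_1,\mathcal I_2$ are instances on subdigraphs of $H$ with budgets below $k$, such that:*
1. *if $X_s$ solves $\mathcal I_s$ for $s=1,2$, then $X_0\cup X_1\cup X_2$ solves the given instance;*
2. *if the list system is correct and $x\in\beta$, then for some triple $\lambda$ restricts to a witness of both instances.*

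*Proof.* Let $\partial$ consist of the separator, the ends of all boundary arcs, and the ends of all deletable arcs meeting the separator. Then $|\partial|\le2h+4k$, and every deletable arc has both ends or neither end in $\partial$.

Let $\hat G$ have vertex set $V(H)$, and let its arcs be those of $G_\beta$ together with the boundary arcs. By (T1), $\hat G$ contains every arc with tail in $R_i(u)$ and head in $B_i(l)$. Let $V_1$ be the union of the components of $\hat G-\partial$ that contain ports of $J^1$, and let $V_2=V(H)\setminus(V_1\cup\partial)$.

Guess and fix the labels on $\partial$. For every $j\in J_t$, require the tail of $e_j(l_j)$ to have label at least $t$, and the head of $e_j(u_j)$ to have label below $t$. Let $X_0$ be the violating arcs of $\hat G[\partial]$, and require them to be deletable. Put $H_1=\hat G[V_1\cup\partial]-X_0$, and obtain $H_2$ from $\hat G[V_2\cup\partial]$ by removing all arcs inside $\partial$. Guess budgets $k_1,k_2<k$ with $k_1+k_2+|X_0|\le k$.

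Give each vertex of $\partial$ a private colour, and add a colour for each $U_i^+$. For each $i$, guess sets $\mathcal T_i^1,\mathcal T_i^2$ of types of the quantifier rank of $\varphi_i$. Require that any two types, one from each set, that contain the same vertices of $\partial$ compose to a type satisfying $\varphi_i$. The $i$-th sentence of $\mathcal I_s$ says that every set of vertices with colour $U_i^+$ induces a digraph whose type is in $\mathcal T_i^s$. This property is hereditary.

*Proof of (1).* Put $X=X_0\cup X_1\cup X_2$. Lemma 2 gives labelings of $H_1$ and $H_2$ that agree on $\partial$. Together they form a labeling of $H$ that does not decrease along arcs of $\hat G-X$. Consider an $S_{2i}$–$T_{2i+1}$ walk in $H-X$.

Suppose the walk leaves $R_i(u)$. It first does so through an arc $e_j(u_j)$ with $j\in J_{2i}$. The head of this arc has label below $2i$, and it lies in $B_i(l)$ by (T3). Go back along the walk to the nearest vertex outside $B_i(l)$, or to its start if there is none. In the first case this vertex is the tail of some $e_{j'}(l_{j'})$ with $j'\in J_{2i+1}$. In both cases its label is at least $2i$. The intervening subwalk lies in $\hat G-X$, a contradiction.

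So the walk stays in $R_i(u)$. If it had a vertex outside $B_i(l)$, the last such vertex would have label above $2i$. The rest of the walk would lie in $\hat G-X$ and end at a label at most $2i$, again a contradiction.

Thus the walk lies in $U_i^+$, and all its labels equal $2i$. Taking $i=\lfloor t/2\rfloor$ shows that there is no $S_t$–$T_t$ path. Moreover, $H[K_i(X)]$ is the union of its parts in $H_1$ and $H_2$. By Lemma 2, these parts have types in $\mathcal T_i^1$ and $\mathcal T_i^2$. Hence $H[K_i(X)]$ satisfies $\varphi_i$.

*Proof of (2).* Use the labels of $\lambda$ on $\partial$; they meet our requirements because $l\le x\le u$. Let $\mathcal T_i^s$ consist of the types of all induced subdigraphs of $H_s$ on subsets of $U_i^+\cap\lambda^{-1}(2i)$. These sets are permitted because $\varphi_i$ is hereditary. Let $k_s$ be the number of violating arcs in $H_s$.

It remains to show that $k_s<k$. Let $j\in J_{2i}\cup J_{2i+1}$. By Lemma 8, $e_j$ has its tail in $R_i(u)$ and its head in $B_i(l)$. If its ends are in $\partial$, it belongs to $X_0$. Otherwise it is not a boundary arc, so it lies inside $U_i^+$ and one of its ends is a port of $j$. Hence $H_1$ contains no $e_j$ with $j\in J^2$, and $H_2$ contains none with $j\in J^1$. ∎

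### 3.6 Few Boxes Are Thin and Inseparable

We now prove the central combinatorial statement. It holds for every list system, correct or not.

**Lemma 12.** *There are bounded $h$ and $z_0$ for which no $z_0\times z_0$ array $(\beta_{ab})$ of tight, thin, inseparable boxes has both of the following properties.*
- *For each $j\in J$, the $j$-intervals of the boxes are pairwise disjoint.*
- *For some $j_1,j_2\in J$, the $j_1$-interval of $\beta_{ab}$ precedes that of $\beta_{a'b'}$ whenever $a<a'$, and its $j_2$-interval precedes that of $\beta_{a'b'}$ whenever $b<b'$.*

*Proof.* Set
$$h_1=8k+16k^4(\tau+1)+1,\qquad L_0=4(\tau+1)(6k+1),\qquad L=h_1(L_0+4k)+8,$$
$$p=200k^3q(\tau+1)+20,\qquad z=p^{2L},\qquad h=q(4k^2z+2h_1).$$
Suppose the array exists. For sufficiently large $z_0$, applying Proposition 5 once for each $j$ gives a $z\times z$ subarray in which the intervals of every index are ordered lexicographically. In particular, they are monotone along each row and each column. Call $j$ a *row index* or a *column index* according to which coordinate decides its order first. Both kinds occur, because of $j_1$ and $j_2$.

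Divide the list of each row index into $z$ consecutive segments, so that its intervals in row $a$ lie in one segment. The positions in that segment have *time* $a$. Define times for column indices in the same way.

**Supports.** Fix a block $i$. A vertex $v$ has two *sides*, $R$ and $B$, each with a set of *supports*.

- Side $R$ has a *permanent* support if $v$ is reachable from $S_{2i}$ without $2i$-listed arcs.
- For each $j\in J_{2i}$, side $R$ has an *anchor* at the first position $c$, if there is one, such that $v$ is reachable without $2i$-listed arcs from the head of $e_j(c)$.
- Side $B$ is symmetric. Its anchor for $j\in J_{2i+1}$ is the last position $c$ such that $v$ reaches the tail of $e_j(c)$ without $(2i+1)$-listed arcs.

In a box $[l,u]$, a support is *on* if it certifies $v\in R_i(l)$ or $v\in B_i(u)$, according to its side. It is *live* if it certifies $v\in R_i(u)$ or $v\in B_i(l)$. Thus $v\in U_i^-$ exactly when both sides have a support that is on, and $v\in U_i^+$ exactly when both have a live support.

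The *channel* of an anchor is the pair consisting of its index and its side. A block has at most $2k$ channels. Each row channel is *rising* or *falling*. An anchor of time $\theta$ on a rising channel is on in all rows $a>\theta$, and is not live in any row $a<\theta$. For a falling channel the inequalities are reversed. Column channels behave in the same way.

The lists need not follow paths of $H$. The first claim provides the connectivity that we need in place of such paths.

**Claim 1.** *Fix $\beta_{ab}$ and a rising row channel $\chi$ of block $i$. For each interval $I\subseteq[2,a-2]$ there is a set $D(\chi,I)\subseteq U_i^-(\beta_{ab})$ with at most $2k$ components that contains every vertex of $U_i^-(\beta_{ab})$ whose $\chi$-anchor has time in $I$. Over pairwise disjoint intervals $I$, these sets cover each vertex at most three times. The same holds for falling channels with $I\subseteq[a+2,z-1]$, and for column channels.*

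*Proof.* By symmetry let $\chi=(j,R)$. Write $\beta_{ab}=[l,u]$ and $I=[\theta,\theta']$. Let $R^{a'}$ be $R_i$ evaluated at the upper corner of $\beta_{a'b}$. Let $D_0$ be the set of all vertices whose $\chi$-anchor has time in $I$, and put
$$\Delta=R^{\theta'+1}\setminus R^{\theta-1},\qquad D(\chi,I)=(D_0\cup\Delta)\cap B_i(u).$$

A vertex of $\Delta$ has an anchor that is live in $\beta_{\theta'+1,b}$ but not in $\beta_{\theta-1,b}$. The intervals of that anchor's index therefore increase along column $b$. So the anchor remains live in all later boxes of this column, and is on in $\beta_{ab}$. It follows that $\Delta\subseteq R_i(l)$, and that a vertex lies in $\Delta$ for at most two disjoint intervals. Also $D_0\subseteq R_i(l)$, and the sets $D_0$ for disjoint intervals are disjoint.

A vertex of $D_0$ with anchor $c$ is reachable inside $D_0$ from the head of $e_j(c)$. This head is in $\Delta$, by (T1). By (T2), every vertex of $\Delta$ is reachable inside $\Delta$ from the head of one of the at most $k$ arcs leaving $R^{\theta-1}$.

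For a vertex of $D(\chi,I)$, concatenate these paths and take the maximal final segment inside $B_i(u)$. This segment starts at one of those $k$ heads, or at the head of one of the at most $k$ arcs entering $B_i(u)$. So there are at most $2k$ components. ◊

Now fix $1<a,b<z$. Call a side of $v\in U_i^+(\beta_{ab})$ *loose* if all its live supports are anchors whose time is within one of $a$ (for row anchors) or of $b$ (for column anchors). Call $(v,i)$ *row-loose* if a loose side has a live row anchor. Define *column-loose* similarly.

Every vertex of $U_i^+\setminus U_i^-$ has a loose side, since a live anchor that is not on lies in the interval of the box. By (T1), a port of a row index in block $i$ is row-loose, and a port of a column index is column-loose.

**Claim 2.** *For some $i$, the graph $H[U_i^+(\beta_{ab})]$ has $h_1$ disjoint undirected paths from row-loose to column-loose vertices with the following property. The live anchors of all their vertices use at most $L$ row and column times other than the row time $a$ and the column time $b$.*

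*Proof.* First suppose $v\in U_i^+\cap U_{i'}^+$ with $i<i'$. Choose any live support of side $R$ in block $i'$, and any live support of side $B$ in block $i$. By (T4), they are not both on in any box of the array. So they are anchors on the same axis, one rising and one falling; otherwise both would be on in a neighbouring box. If they are row anchors, their times satisfy $\theta\le a\le\theta'$. Moreover $\theta'-\theta\le1$, since otherwise both would be on in row $\theta+1$. Columns are symmetric. As the supports were arbitrary, $(v,i)$ and $(v,i')$ are both row-loose or both column-loose.

By inseparability and Menger's theorem, $G_{\beta_{ab}}$ has $h$ disjoint undirected paths from ports of row indices to ports of column indices. Write each as a sequence of pairs $(v,i)$ in which consecutive pairs either share their vertex or are adjacent in the same $H[U_i^+]$. Take a shortest segment from a row-loose pair to a column-loose pair. By the preceding paragraph, it stays in one block. Its interior has no loose side, so the interior lies in $U_i^-$.

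Some block $i$ receives $N\ge4k^2z+2h_1$ of these segments. Consider their interiors together with the components of all the sets $D(\chi,\{\theta\})$ from Claim 1. This family has at most $2N$ members and covers each vertex at most $6k+1$ times. The box is thin, so Lemma 1 shows that at least half of the interiors meet at most $L_0$ of these components. Keep $h_1$ such paths.

Each interior contributes at most $L_0$ times covered by Claim 1. The two ends of each path have at most $4k$ anchors. The only other possible times are $1,z,a\pm1$ for rows and $1,z,b\pm1$ for columns. ◊

**Choosing a scale.** For $0\le s\le2L$, divide $[z]$ into consecutive *$s$-cells* of length $p^s$. A row time from Claim 2 *spoils* $s$ for $(a,b)$ if it lies in the $(s+1)$-cell of $a$ but outside its $s$-cell. Column times are treated likewise. For pairs on the border of the array, no value is spoiled.

Each time spoils at most one value of $s$. So some $s<2L$ is unspoiled for at least half of all pairs $(a,b)$. The same is then true within some product of two $(s+1)$-cells, which we call the *square*. Its four extreme boxes are its *corners*.

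The square consists of $p^2$ products $I\times I'$ of $s$-cells. Discard those that use one of the first two or last two $s$-cells on either axis. At least $p^2/2-8p$ remaining products contain an unspoiled pair $(a,b)$. Fix one of them, with the block $i$ and the paths given by Claim 2. Discard the at most $8k$ paths that contain a boundary arc of a corner.

**Claim 3.** *Each remaining path has a subpath with the following property. One end has a row anchor $\alpha$ with time in $I$, and the other has a column anchor $\alpha'$ with time in $I'$. The subpath lies in $U_i^-(\gamma)$, where $\gamma$ is the corner in which $\alpha$ and $\alpha'$ are both on.*

*Proof.* Call a side *firm* if it has a permanent support, or a live anchor whose time is outside the range of the square. Such a support is on in all four corners. Since $s$ is unspoiled, all live supports of a side that is not firm are anchors with times in $I$ or $I'$.

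Call a vertex a *row vertex* if a non-firm side has a live row anchor. Define *column vertices* similarly. A loose side is not firm, so the path runs from a row vertex to a column vertex. Take a shortest subpath from a row vertex $v$ to a column vertex $v'$. Both sides of each interior vertex are firm.

If $v=v'$, we can choose live anchors $\alpha,\alpha'$ on non-firm sides so that each non-firm side contains one of them. Then $v\in U_i^-(\gamma)$.

Suppose $v\ne v'$. By minimality, the non-firm sides of $v$ have only row anchors among their live supports. If $v$ has one non-firm side, choose $\alpha$ there. If it has two, choose $\alpha$ on side $B$ when the path arc at $v$ points into $v$, and on side $R$ when it points out of $v$. Choose $\alpha'$ for $v'$ by the same rule.

Write $\gamma=[l,u]$. Only an end with two non-firm sides still needs checking. By symmetry, let this end be $v$, and let its path arc go from $w$ to $v$. The anchor $\alpha$ gives $v\in B_i(u)$. Side $R$ of $w$ is firm, or else $w=v'$ and this side contains $\alpha'$. Hence $w\in R_i(l)$. The arc $wv$ is not a boundary arc of $\gamma$, so $v\in R_i(l)$ as well. ◊

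**The contradiction.** For each of our products $I\times I'$, more than $4k^2(\tau+1)$ of these disjoint subpaths use the same pair of channels $(\chi,\chi')$. There are at most $4k^2q$ triples $(i,\chi,\chi')$, and each determines the corner $\gamma$. By the choice of $p$, more than $24k(\tau+1)p$ products share one triple.

Apply Claim 1 in the box $\gamma$, and fix a tree decomposition of $H[U_i^-(\gamma)]$ of width at most $\tau$. For each of these products, some component of $D(\chi,I)$ and some component of $D(\chi',I')$ are joined by more than $\tau+1$ disjoint paths. So they touch.

However, there are at most $4kp$ such components in total, and they cover each vertex at most six times. Lemma 1 allows at most $24k(\tau+1)p$ touching pairs, a contradiction. ∎

Now let $m$ divide $M$. Divide each list into $M$ consecutive *fine* intervals, some possibly empty, and group these into $m$ *coarse* intervals of $M/m$ fine intervals each. This defines fine and coarse boxes. Call a fine box *hard* if tightening it gives a thin, inseparable box.

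**Lemma 13.** *There is a bounded $c_1$, independent of $m$ and $M$, for which we can compute at most $c_1m$ coarse boxes and at most $c_1m^k$ fine intervals with the following property. Every hard box lies in one of these coarse boxes or uses one of these fine intervals.*

*Proof.* In each coarse box, greedily choose a maximal family of hard boxes that pairwise use different fine intervals in every coordinate. If the family has fewer than $kz_0^2$ members, output all the fine intervals it uses. By maximality, every hard box in this coarse box uses one of them. Otherwise call the coarse box *rich* and output it.

For distinct $j_1,j_2\in J$, form the zero-one matrix recording which pairs of their coarse intervals occur together in a rich box. Suppose it has a $z_0\times z_0$ division with a one in every zone. Choose a rich box for each zone, and a member of its family, so that the chosen members use different intervals in every coordinate. This is possible because each earlier choice excludes at most $k$ members of a family. Their tightenings contradict Lemma 12.

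Proposition 4 therefore bounds the number of ones linearly in every submatrix. Consider the graph on the at most $km$ coarse intervals in which two intervals are adjacent if they occur together in a rich box. It is $d$-degenerate for a bounded $d$. Rich boxes are cliques of this graph, so there are at most $2^dkm$ of them. ∎

### 3.7 Proof of Lemma 4 and Theorems 2 and 3

*Proof of Lemma 4.* All constants below are computed from the initial budget $k$ and the initial size $n=|V(H)|+|E(H)|$. Let $\Gamma$ be the polylogarithmic bound of Lemma 7. Put $m=16c_1\Gamma$, and let $M$ be the least multiple of $m$ with $M\ge2(4c_1\Gamma m^k)^k$. Both are polylogarithmic. We never make a call with an empty $N_j$ or a negative $\nu$.

**The algorithm.**

1. If no index is flagged, run the algorithm of Lemma 6.
2. Otherwise, if some $|N_j|\le M$, guess $e_j$ and the labels of its ends, with the tail higher than the head. Fix these labels, remove $e_j$, and reduce the budget by one. Recurse on all subguides, adding $e_j$ to any returned solution.
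3. Otherwise, consider each list system from Lemma 7 in which all flagged indices belong to $J$. Divide list $j$ into $M$ fine intervals of size at most $2|N_j|/M$. Tighten every fine box, and make the following calls.
   - **(a)** For each tight box that is not thin, guess the vertex of Lemma 10 and its label. Fix that label and recurse with $\nu-1$.
   - **(b)** For each thin, separable tight box, solve both instances of every triple from Lemma 11, trying all subguides. Combine the solutions if both are found.
   - **(c)** For each coarse box from Lemma 13, replace every $N_j$ with $j\in J$ by its coarse interval, and recurse.
   - **(d)** For each fine interval from Lemma 13, replace the corresponding $N_j$ by that interval, and recurse.

**Correctness.** Every returned set is a solution. This uses Lemma 11(1) in step 3(b). In step 2, the ends of the removed arc never lie in the same set $K_i$, so its removal does not affect any $\varphi_i$.

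Suppose a nice witness fits the guide. Steps 1 and 2 preserve the guarantee, by Lemma 6 and the definition of subguides. In step 3, the correct list system is considered, because long arcs are essential. The tightening of the fine box containing $x$ still contains $x$, by Lemmas 8 and 9. If this box is not hard, Lemma 10 or Lemma 11 gives successful calls. If it is hard, the same witness fits one of the calls in (c) or (d). The claim follows by induction on the recursion, which we now bound.

**Running time.** The *rank* of a call with budget $k'$ is $k'(2qk+1)+\nu$, which is bounded. Its *potential* is
$$\Phi=\Big(\max_{j\text{ flagged}}|N_j|\Big)^2\prod_j|N_j|^{1/k},$$
where an empty maximum is $1$. Thus $1\le\Phi\le n^3$.

Calls in steps 2, 3(a) and 3(b) have smaller rank and no larger potential. Their number is at most a polylogarithmic quantity $F$, as there are at most $M^k$ fine boxes. Each branch passes through step 3(b) at most $k$ times, so the sentences and the numbers of types remain bounded.

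A call in step 3(c) multiplies the size of every flagged set by at most $2/m$. The total potential of these calls is at most
$$\Gamma\cdot c_1m\cdot(2/m)^2\,\Phi=\Phi/4.$$
The total potential of the calls in step 3(d) is at most
$$\Gamma\cdot c_1m^k\cdot(2/M)^{1/k}\,\Phi\le\Phi/4.$$

By induction, a call of rank $\rho$ generates at most $C_\rho\Phi$ calls, where $C_{-1}=0$ and $C_\rho=2+2FC_{\rho-1}$. Indeed,
$$1+C_\rho\Phi/2+FC_{\rho-1}\Phi\le C_\rho\Phi.$$
Since the rank is bounded, $C_\rho$ is polylogarithmic. The work in each call is FPT with an absolute exponent. This proves Lemma 4, and with it Theorem 1. ∎

*Proof of Theorem 2.* Both properties are hereditary and are described by finitely many forbidden minors, so they are CMSO-definable. For treewidth at most $\eta$, the forbidden minors are computable [14]. Excluding a planar minor bounds the treewidth [18]. Apply Theorem 1. ∎

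*Proof of Theorem 3.* If $\mathcal G$ has bounded treewidth, apply Theorem 1. Otherwise $\mathcal G$ contains all planar graphs [18]. Let $\mathcal C$ consist of the digraphs whose underlying graphs are planar and 3-colourable. This class is hereditary and CMSO-definable. Replacing each edge by two opposite arcs reduces planar 3-colourability to $\mathcal C$-SCC Deletion with $k=0$. ∎

## 4 Conclusions

We have shown that deletion to strong components in a hereditary CMSO-definable class is fixed-parameter tractable whenever those components have bounded treewidth. This answers the question of Neogi et al. [17] for a broad range of infinite families, including all those obtained by excluding a planar minor.

Theorem 3 limits the meta-theorem, but it does not rule out algorithms for individual classes of unbounded treewidth. Is deletion to planar strong components FPT? Does the same hold for every minor-closed class? It would also be interesting to obtain a moderate dependence on $k$ for concrete cases such as treewidth two, and to find a common generalization of Theorem 1 and the algorithm for long cycles [10].
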